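\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\tb}[3]{\binom{#1}{#2}_{\!#3}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\col}{col}

\title{Betti numbers of balanced and flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be a simplicial complex whose graph has no clique on $d+1$ vertices. We determine all the possible pairs formed by the $f$-vector and the Betti numbers of $\Delta$, and we prove that each pair is attained by a $d$-colorable complex. This characterizes such pairs for balanced complexes, and shows that every flag complex has the $f$-vector and all the Betti numbers of a balanced complex. As an application, we extend the lower bounds of Chong and Nevo for the face numbers of a flag complex from the top Betti number to an arbitrary one.
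\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex is \emph{$d$-colorable} if its graph is, and it is \emph{balanced} if in addition it has dimension $d-1$. It is \emph{flag} if every clique of its graph is a face. The $f$-vectors of arbitrary complexes are described by the Kruskal--Katona theorem, which was refined in two directions in 1988. Bj\"orner and Kalai \cite{BK} characterized the pairs $(f,\beta)$ formed by the $f$-vector and the Betti numbers of a complex. Frankl, F\"uredi and Kalai \cite{FFK} characterized the $f$-vectors of $d$-colorable complexes. Later Frohmader \cite{Fr} proved the conjecture of Eckhoff and Kalai that every flag complex has the $f$-vector of a balanced complex.

The closest work joining the two directions is due to Chong and Nevo \cite{CN}. They proved that for every flag complex there is a balanced complex with the same $f$-vector and with top Betti number at least as large. They also bounded from below the face numbers of flag and balanced complexes in terms of the top Betti number. The other Betti numbers are not covered by their results, and this leaves the following problems (see also the open problems at the end of \cite{CN}).
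\begin{enumerate}
\item[(P1)] Which pairs $(f,\beta)$ occur for balanced complexes?
\item[(P2)] Is the pair $(f,\beta)$ of a flag complex always among them?
\item[(P3)] Do the lower bounds for flag complexes hold for every Betti number, whatever the dimension of the complex?
\end{enumerate}
To our knowledge all three were open. Algebraic shifting, the tool of \cite{BK}, destroys colorings, and its colored version \cite{BN} only gives inequalities between Betti numbers \cite{Mu}. In this paper we solve the three problems.

Let $\tb{n}{k}{d}$ be the number of $k$-subsets of $[n]=\{1,\dots,n\}$ whose elements are distinct modulo $d$. For $1\le k\le d$, every integer $N\geq 1$ has a \emph{$(k,d)$-expansion}
\[
N=\tb{n_0}{k}{d}+\tb{n_1}{k-1}{d-1}+\dots+\tb{n_s}{k-s}{d-s},\qquad s<k,
\]
in which $n_0,n_1,\dots$ are chosen in turn as large as possible, until the remainder is zero. We set $\rho_{k,d}(0)=0$ and
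\begin{equation}\label{eq:rho}
\rho_{k,d}(N)=\sum_{j=0}^{s}\ \sum_{i=1}^{k-j}(-1)^{i-1}\tb{n_j}{k-j-i}{d-j}.
\end{equation}
Betti numbers are reduced and taken over a fixed field $K$. Our first main result is the following.

\begin{Theorem}\label{thm:main}
Let $f=(f_0,\dots,f_{d-1})$ and $\beta=(\beta_0,\dots,\beta_{d-1})$ be vectors of non-negative integers with $f_0>0$, and let
\[
b_k=\sum_{j=k}^{d}(-1)^{j-k}(f_{j-1}-\beta_{j-1}),\qquad k=1,\dots,d.
\]
The following are equivalent:
\begin{itemize}
\item[(a)] some $d$-colorable complex has $f$-vector $f$ and Betti numbers $\beta$;
\item[(b)] some complex whose graph has no clique on $d+1$ vertices has $f$-vector $f$ and Betti numbers $\beta$;
\item[(c)] $b_1=1$, and $b_k\geq\rho_{k,d}(f_{k-1})$ for $k=2,\dots,d$.
\end{itemize}
\end{Theorem}

This solves (P1) and answers (P2) affirmatively. It contains the theorem of Frohmader and \cite[Theorem 1.1]{CN}, where it turns the inequality into an equality in every degree. For $d\geq f_0$ it describes the same pairs as \cite{BK}.

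Our second main result, Theorem \ref{thm:lower}, answers (P3) affirmatively. In particular, a flag complex of any dimension with $\beta_{k-1}=a>0$ satisfies
\[
f_{i-1}\geq\binom{k}{i}\bigl(1+a^{1/k}\bigr)^i\qquad\text{for all } i.
\]
The case $a=1$ is due to Meshulam \cite{Me}, and the case of dimension $k-1$ to Chong and Nevo. In arbitrary dimension, Beers and Botnan \cite{BB} maximized a Betti number in terms of the numbers of vertices and edges.

The method resembles that of the paper \cite{RR} of Rinaldo and Romeo on thin polyominoes. There, the exact sequence given by the colon with a variable shows that a Hilbert series obeys the deletion recursion of rook placements, and the two are compared by induction. We apply this sequence to a quotient of the exterior face ring whose Hilbert function counts cycles. In general it gives an inequality. For initial segments of rook placements on a board with $d$ rows, where rooks attack along rows only, we obtain exact recursions, and we compare the two by induction. Several ingredients are borrowed. The removal of the non-neighbors of an extremal vertex is Frohmader's device \cite{Fr}; see \cite{Ad} for a related recursion for Betti numbers, and \cite{CV} for one for $h$-vectors. Compression goes back to \cite{CL}, and Lemma \ref{lem:merge} is an analogue of the additivity of shadows \cite[Chapter 8]{En}. Our proofs do not use the theorems quoted above.

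Theorem \ref{thm:main} is proved in Section \ref{sec:bal} and the lower bounds in Section \ref{sec:flag}, which ends with a question.

\section{Preliminaries}\label{sec:pre}

All complexes are finite and contain the empty face. We denote by $f_{k-1}(\Delta)$ the number of faces of $\Delta$ with $k$ elements, and we set
\[
F_\Delta(t)=\sum_{k\geq0}f_{k-1}(\Delta)t^k,\qquad \beta_i(\Delta)=\dim_K\widetilde H_i(\Delta;K).
\]
Inequalities between polynomials are coefficientwise. The deletion and the link of a vertex $v$ are denoted by $\Delta\setminus v$ and $\lk_\Delta v$. Links and induced subcomplexes of flag complexes are flag.

Let $\cF$ be a finite family of $k$-sets, $k\geq 1$. We restrict the boundary map $\partial$ of the augmented chain complex over $K$ to the chains supported on $\cF$. We denote its kernel by $Z(\cF)$ and its image by $B(\cF)$, and we put
\[
z(\cF)=\dim Z(\cF)=|\cF|-\dim B(\cF).
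\]
The \emph{graph of $\cF$} has as edges the pairs contained in some member of $\cF$. We say that $\cF$ is \emph{$d$-bounded} if this graph has no clique on $d+1$ vertices. If $v$ lies in no member of a family $\cL$, we write $v*\cL=\{L\cup\{v\}:L\in\cL\}$.

Let $V$ be a finite set containing the vertices of $\Delta$. Let $E$ be the exterior algebra over $K$ on the variables $e_v$, $v\in V$, and let $J_\Delta$ be the ideal generated by the monomials of the non-faces of $\Delta$. We set
\[
e=\sum_{v\in V}e_v,\qquad A_\Delta=E/(J_\Delta,e),
\]
and we denote by $\HP_{A_\Delta}(t)$ the Hilbert series of $A_\Delta$. Multiplication by $e$ on $E/J_\Delta$ is the transpose of $\partial$. Hence $\dim(A_\Delta)_k=z(\cF)$, where $\cF$ is the family of the faces of $\Delta$ with $k$ elements.

The next lemma plays the role of the recursion for Hilbert series in \cite{RR}.

\begin{Lemma}\label{lem:colon}
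For every vertex $v$ of $\Delta$,
\[
\HP_{A_\Delta}(t)\le \HP_{A_{\Delta\setminus v}}(t)+t\,\HP_{A_{\lk_\Delta v}}(t).
\]
In particular, let $\cG$ be a family of $k$-sets and $\cL$ a family of $(k-1)$-sets, $k\geq2$, whose members do not contain $v$. Then
\[
z(\cG\cup v*\cL)\le z(\cG)+z(\cL).
\]
\end{Lemma}

\begin{proof}
Let $I=(J_\Delta,e)$ and consider the exact sequence
\[
0\longrightarrow \bigl(E/(I:e_v)\bigr)(-1)\xrightarrow{\ \cdot e_v\ }E/I\longrightarrow E/(I,e_v)\longrightarrow0.
\]
We have $(I,e_v)=(J_{\Delta\setminus v},e)$ and $(I:e_v)\supseteq(J_{\lk_\Delta v},e)$, which gives the first inequality. The second one is trivial if $\cL$ is empty. Otherwise it is the degree $k$ part of the first one, for the complex generated by $\cG\cup v*\cL$.
\end{proof}

\begin{Lemma}\label{lem:cones}
Let $k\geq2$, let $\cG$ be a family of $k$-sets, and let $\cL_0,\dots,\cL_p$ be families of $(k-1)$-sets. Let $v_0,\dots,v_p$ be distinct vertices occurring in none of these families. Then
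\[
z\Bigl(\cG\cup\bigcup_{i=0}^p v_i*\cL_i\Bigr)=|\cG|+\sum_{i=0}^p z(\cL_i)-\dim\Bigl(B(\cG)+\sum_{i=0}^pZ(\cL_i)\Bigr).
\]
\end{Lemma}

\begin{proof}
A chain on the union is uniquely written as $g+\sum_i v_i\wedge l_i$, with $g$ supported on $\cG$ and $l_i$ on $\cL_i$. Its boundary is $\partial g+\sum_i l_i-\sum_i v_i\wedge\partial l_i$. So it is a cycle if and only if $l_i\in Z(\cL_i)$ for all $i$ and $\partial g+\sum_i l_i=0$. Now apply the rank-nullity theorem to the map $(g,l_0,\dots,l_p)\mapsto\partial g+\sum_i l_i$, where $l_i\in Z(\cL_i)$.
\end{proof}

\section{Betti numbers of balanced complexes}\label{sec:bal}

The aim of this section is to find the largest value of $z(\cF)$ among the $d$-bounded families of a given size, and to deduce Theorem \ref{thm:main}. We first describe the extremal families.

\begin{Definition}
Fix $d\geq1$. The \emph{color} $\col(n)$ of a positive integer $n$ is the element of $[d]$ congruent to $n$ modulo $d$. A \emph{$k$-placement} is a set of $k$ positive integers of distinct colors. We order the $k$-placements by setting $F<G$ if the largest element of their symmetric difference lies in $G$. For $1\le k\le d$, the family of the first $N$ $k$-placements is the \emph{segment} of size $N$. We denote by $\zeta_{k,d}(N)$ the value of $z$ on this segment.
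\end{Definition}

If the cells of a board with $d$ rows are numbered column by column, a placement is a set of rooks in distinct rows. The order compares lexicographically the elements listed in decreasing order. Hence the $k$-placements contained in $[n]$ form the segment of size $\tb{n}{k}{d}$. Moreover,
\[
F^-=F\setminus\{\min F\}
\]
is the largest $(k-1)$-subset of a $k$-placement $F$.

\begin{Remark}\label{rem:free}
Let $d\geq2$ and $c\in[d]$. The positive integers of color different from $c$ run periodically through $d-1$ colors. Their increasing enumeration therefore identifies the placements for $d-1$ colors with the placements avoiding the color $c$, and it preserves the order. We call the image of a segment a \emph{$c$-free segment}.
\end{Remark}

\begin{Definition}
A non-empty placement $F$ is \emph{primary} if $\min F\le d$ and all the colors $1,\dots,\min F$ occur in $F$. All other placements, including $\varnothing$, are \emph{secondary}.
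\end{Definition}

If $|G|<d$, let $q(G)$ be the smallest color that does not occur in $G$. Then $G$ is secondary if and only if $q(G)<\min G$, where $\min\varnothing=\infty$. In this case we set
\[
\mu(G)=G\cup\{q(G)\}.
\]
A $d$-placement is secondary if and only if all its elements exceed $d$.

\begin{Lemma}\label{lem:basis}
Let $1\le k\le d$.
\begin{enumerate}
\item The map $\mu$ is an order-preserving bijection from the secondary $(k-1)$-placements to the primary $k$-placements. Its inverse is $T\mapsto T^-$.
\item Let $\cF$ be a finite family of $k$-placements that contains, with each of its secondary members, all the smaller $k$-placements. Then the boundaries of the primary members of $\cF$ form a basis of $B(\cF)$, and $z(\cF)$ is the number of secondary members.
\item Let $k\geq2$ and let $\cL$ be a segment of $(k-1)$-placements. The chains $\partial\mu(G)$, with $G\in\cL$ secondary, form a basis of $Z(\cL)$. If $\cG$ is a segment of $k$-placements, then one of $B(\cG)$ and $Z(\cL)$ contains the other.
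\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $G$ is secondary, then $\mu(G)$ has minimum $q(G)$ and contains the colors $1,\dots,q(G)$. So it is primary and $\mu(G)^-=G$. If $T$ is primary, then $q(T^-)=\min T$, so $T^-$ is secondary and $\mu(T^-)=T$. Adding a new smallest element to each of two distinct sets of the same size does not change their order.

(2) For $T$ primary, the largest set in the support of $\partial T$ is $T^-$. These sets are distinct by (1), so the chains $\partial T$ are linearly independent.

Every secondary $k$-placement $G$ is the largest set in the support of a cycle of placements. If $k<d$, take $\partial\mu(G)$. If $k=d$, take the exterior product of the $0$-cycles $\{g\}-\{\col(g)\}$, $g\in G$. Hence $\partial G$ is a linear combination of boundaries of smaller placements. By induction on the order, it is a linear combination of boundaries of primary placements smaller than $G$. If $G\in\cF$, these belong to $\cF$, and (2) follows.

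(3) The cycle $\partial\mu(G)$ is supported on sets not larger than $G$, so it lies in $Z(\cL)$. These cycles are independent, and by (2) their number is $z(\cL)$. Finally, by (1) and (2), each of $Z(\cL)$ and $B(\cG)$ is spanned by the boundaries of an initial part of the list of the primary $k$-placements.
\end{proof}

Let $2\le k\le d$ and $m\geq k$. We denote by $\ell_m$ the number of $k$-placements with maximum $m$. Every color occurs at least $\lfloor (m-1)/d\rfloor$ times in $[m-1]$, and $\col(m)$ occurs exactly that many times. By Remark \ref{rem:free},
\begin{equation}\label{eq:ell}
\ell_m=\tb{m}{k}{d}-\tb{m-1}{k}{d}=\tb{m-1-\lfloor (m-1)/d\rfloor}{k-1}{d-1}.
\end{equation}
Thus $\ell_m$ is positive and non-decreasing in $m$. Moreover, for every color $c$, at most $\ell_m$ of the $(k-1)$-placements contained in $[m-1]$ avoid $c$.

\begin{Lemma}\label{lem:rec}
Let $2\le k\le d$ and $m\geq k$. Let $\cA$ be the family of all $k$-placements contained in $[m-1]$. Let $\cL_0,\dots,\cL_p$ be families of $(k-1)$-placements contained in $[m-1]$, and let $v_0,\dots,v_p\geq m$ be distinct. Then
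\[
z\Bigl(\cA\cup\bigcup_{i=0}^p v_i*\cL_i\Bigr)=z(\cA)+\sum_{i=0}^pz(\cL_i).
\]
In particular, for $0\le x\le\ell_m$,
\begin{equation}\label{eq:rec}
\zeta_{k,d}(|\cA|+x)=\zeta_{k,d}(|\cA|)+\zeta_{k-1,d-1}(x).
\end{equation}
\end{Lemma}

\begin{proof}
If $G\subseteq[m-1]$ is a secondary $(k-1)$-placement, then $\mu(G)\in\cA$, because $G\neq\varnothing$ and $q(G)<\min G$. Lemma \ref{lem:basis}(3), applied to the segment of all $(k-1)$-placements in $[m-1]$, gives $Z(\cL_i)\subseteq B(\cA)$. The first formula now follows from Lemma \ref{lem:cones}. The segment of size $|\cA|+x$ is $\cA\cup m*\cL$, where $\cL$ is the $\col(m)$-free segment of size $x$. This gives \eqref{eq:rec}.
\end{proof}

\begin{Corollary}\label{cor:rho}
For $1\le k\le d$ and $N\geq0$ we have $N-\zeta_{k,d}(N)=\rho_{k,d}(N)$.
\end{Corollary}

\begin{proof}
Fix $n\geq k$, and let $p_i$ be the number of primary $i$-placements in $[n]$. We have $p_0=0$, and Lemma \ref{lem:basis}(1) gives $p_i=\tb{n}{i-1}{d}-p_{i-1}$ for $1\le i\le k$. By Lemma \ref{lem:basis}(2), for $N=\tb{n}{k}{d}$ we obtain
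\[
N-\zeta_{k,d}(N)=p_k=\sum_{i=1}^k(-1)^{i-1}\tb{n}{k-i}{d}.
\]
For an arbitrary $N\geq 1$, apply \eqref{eq:rec} successively to the terms of its $(k,d)$-expansion and compare with \eqref{eq:rho}.
\end{proof}

\begin{Lemma}\label{lem:merge}
Let $1\le k\le d$, $n\geq k$, $L=\tb{n}{k}{d}$ and $\zeta=\zeta_{k,d}$. If $0\le a,b\le L$ and $c=\min\{L,a+b\}$, then
\begin{equation}\label{eq:merge}
\zeta(a)+\zeta(b)\le\zeta(c)+\zeta(a+b-c).
\end{equation}
Consequently, if $0\le a_i\le L$ and $\sum_i a_i=uL+r$ with $0\le r<L$, then
\[
\sum_i\zeta(a_i)\le u\,\zeta(L)+\zeta(r).
\]
\end{Lemma}

\begin{proof}
We prove \eqref{eq:merge} by induction on $k$. For $k=1$ it holds because $\zeta(x)=\max\{x-1,0\}$ is convex and $c\geq\max\{a,b\}$.

Let $k\geq2$, put $\zeta'=\zeta_{k-1,d-1}$, and assume $a\geq b$. If $a=L$ or $b=0$, there is nothing to prove. Otherwise write
\[
a=\tb{i-1}{k}{d}+x,\quad 0\le x<\ell_i,\qquad\quad b=\tb{j-1}{k}{d}+y,\quad 0<y\le\ell_j.
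\]
Then $k\le j\le i\le n$, and so $x,y\le\ell_i$. Let $\delta=\min\{y,\ell_i-x\}>0$. By \eqref{eq:ell} we may apply the inductive hypothesis with $\ell_i$ in place of $L$, and we get
\[
\zeta'(x)+\zeta'(y)\le\zeta'(x+\delta)+\zeta'(y-\delta).
\]
By \eqref{eq:rec} this says that $\zeta(a)+\zeta(b)\le\zeta(a+\delta)+\zeta(b-\delta)$. Since $a<a+\delta\le L$ and $b-\delta\geq0$, after finitely many such steps we reach the pair $(c,a+b-c)$.

For the last assertion, apply \eqref{eq:merge} as long as two of the $a_i$ lie strictly between $0$ and $L$. Each application lowers the number of such terms.
\end{proof}

The following operation will be used twice: first to color a family, and then to move it towards a segment.

\begin{Lemma}\label{lem:compress}
Let $2\le k\le d$, let $\cF$ be a family of $k$-sets, and let $v_0,\dots,v_p$ be distinct vertices. Let $\cG$ be the family of the members of $\cF$ containing no $v_i$, and let
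\[
\cL_i=\{F\setminus\{v_i\}: F\in\cF,\ v_i\in F,\ v_j\notin F\text{ for all }j>i\}.
\]
Assume that $|\cL_0|\geq|\cL_i|$ for all $i$, and that $\cG=\varnothing$ if $k=d$. Let $w_0,\dots,w_p$ be distinct positive integers of the same color $c$. Let $\cG'$ and $\cL_i'$ be the $c$-free segments of $k$-placements and $(k-1)$-placements of sizes $|\cG|$ and $|\cL_i|$. If $z(\cG)\le z(\cG')$ and $z(\cL_i)\le z(\cL'_i)$ for all $i$, then
\[
\cF'=\cG'\cup\bigcup_{i=0}^p w_i*\cL_i'
\]
is a family of $k$-placements with $|\cF'|=|\cF|$ and $z(\cF')\geq z(\cF)$.
\end{Lemma}

\begin{proof}
Only the last inequality needs a proof. Removing $v_p,\dots,v_1$ in this order, we get from Lemma \ref{lem:colon}
\[
z(\cF)\le z(\cG\cup v_0*\cL_0)+\sum_{i=1}^pz(\cL_i).
\]
The first summand is at most $z(\cG)+z(\cL_0)$ by the same lemma. It is also at most $|\cG|$, because the boundaries of the members of $v_0*\cL_0$ are linearly independent. Hence
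\begin{equation}\label{eq:split}
z(\cF)\le\min\{|\cG|,\,z(\cG)+z(\cL_0)\}+\sum_{i=1}^pz(\cL_i).
\end{equation}
On the other hand, $\cL_i'\subseteq\cL_0'$ for all $i$. Moreover one of $B(\cG')$ and $Z(\cL_0')$ contains the other: this is trivial if $k=d$, and otherwise it is Lemma \ref{lem:basis}(3) for $d-1$ colors. So Lemma \ref{lem:cones} gives
\begin{align*}
z(\cF')&=|\cG'|+\sum_{i=0}^pz(\cL_i')-\max\{|\cG'|-z(\cG'),\,z(\cL_0')\}\\
&=\min\{|\cG'|,\,z(\cG')+z(\cL'_0)\}+\sum_{i=1}^pz(\cL'_i).
\end{align*}
This is at least the right-hand side of \eqref{eq:split}.
\end{proof}

\begin{Proposition}\label{prop:cycles}
Let $1\le k\le d$, and let $\cF$ be a $d$-bounded family of $k$-sets with $|\cF|=N$. Then $z(\cF)\le\zeta_{k,d}(N)$. Equivalently, $\dim B(\cF)\geq\rho_{k,d}(N)$.
\end{Proposition}

\begin{proof}
The two statements are equivalent by Corollary \ref{cor:rho}. If $k=1$ or $N=0$, equality holds. We use induction on $d$, and we may assume $2\le k\le d$ and $N>0$.

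\emph{Step 1: reduction to placements.} Let $v_0$ be a vertex lying in the largest number of members of $\cF$. Let $v_1,\dots,v_p$ be the other vertices that are not adjacent to $v_0$ in the graph of $\cF$, and define $\cG$ and $\cL_i$ as in Lemma \ref{lem:compress}. Every member containing $v_0$ contributes to $\cL_0$, so $|\cL_0|\geq|\cL_i|$. All the vertices of $\cG$ are adjacent to $v_0$, and all those of $\cL_i$ are adjacent to $v_i$. Hence these families are $(d-1)$-bounded, and in particular $\cG=\varnothing$ if $k=d$. By the inductive hypothesis Lemma \ref{lem:compress} applies. So it suffices to prove the inequality for families of placements.

For two distinct families of $N$ $k$-placements, write $\cF'\prec\cF$ if the smallest placement in their symmetric difference belongs to $\cF'$. This is the lexicographic order on increasing $N$-tuples, hence a well-order. From now on, $\cF$ is the $\prec$-smallest among the families of $N$ $k$-placements on which $z$ is maximal.

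\emph{Step 2: compression.} We claim that
\begin{equation}\label{eq:stable}
\text{if $F\in\cF$ and $G<F$ is a $k$-placement with $G\cap F\neq\varnothing$, then $G\in\cF$.}
\end{equation}
Let $c$ be the color of an element of $G\cap F$. Let $v_0,\dots,v_p$ be the vertices of color $c$ occurring in $\cF$, where $v_0$ lies in the largest number of members. The corresponding families $\cG$ and $\cL_i$ avoid the color $c$, so they are $(d-1)$-bounded. By the inductive hypothesis, Lemma \ref{lem:compress} with $w_i=v_i$ gives a family $\cF'$ with $z(\cF')\geq z(\cF)$.

Partition the $k$-placements into classes according to their intersection with the integers of color $c$. In each class, $\cF'$ has as many members as $\cF$, and they are the first ones of the class. Thus $\cF'=\cF$ or $\cF'\prec\cF$, and the choice of $\cF$ forces $\cF'=\cF$. Since $F$ and $G$ lie in the same class, \eqref{eq:stable} follows.

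\emph{Step 3: the shape of $\cF$.} Let $m\geq k$ be the smallest integer such that some $k$-placement in $[m]$ is missing from $\cF$. Then $\cF$ contains the family $\cA$ of all $k$-placements in $[m-1]$. The set $M=\{m-k+1,\dots,m\}$ is the largest placement with maximum $m$. By \eqref{eq:stable}, $M\notin\cF$. For $n\geq m$ let
\[
\cF_n=\{F\setminus\{n\}:F\in\cF,\ \max F=n\}.
\]
We claim that the members of $\cF_n$ are contained in $[m-1]$. This is clear for $n=m$. Let $F\in\cF$ have maximum $n>m$, and let $x$ be its second largest element. If $x=m$, then $F$ meets $M$ and $M<F$, so $M\in\cF$ by \eqref{eq:stable}, a contradiction. If $x>m$, choose a $(k-1)$-subset $M'$ of $M$ avoiding $\col(n)$, and let $G=M'\cup\{n\}$. Then $G<F$ and $n\in G\cap F$, so $G\in\cF$. But $M<G$ and $M\cap G=M'\neq\varnothing$, so again $M\in\cF$. The claim is proved.

Since $\cF_n$ avoids $\col(n)$, it is $(d-1)$-bounded, and the observation after \eqref{eq:ell} gives $|\cF_n|\le\ell_m$ for all $n\geq m$.

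\emph{Step 4: conclusion.} Write $\sum_{n\geq m}|\cF_n|=u\ell_m+r$ with $0\le r<\ell_m$, and put $\zeta'=\zeta_{k-1,d-1}$. We remove the vertices $n\geq m$ in decreasing order. Lemma \ref{lem:colon} and the inductive hypothesis, followed by Lemma \ref{lem:merge} with $L=\ell_m$, give
\begin{equation}\label{eq:final}
z(\cF)\le z(\cA)+\sum_{n\geq m}\zeta'(|\cF_n|)\le z(\cA)+u\,\zeta'(\ell_m)+\zeta'(r).
\end{equation}
Let $\cL_j'$ be the $\col(m)$-free segment of $(k-1)$-placements of size $\ell_m$ for $0\le j<u$, and of size $r$ for $j=u$. The members of these segments lie in $[m-1]$. The family
\[
\cF'=\cA\cup\bigcup_{j=0}^{u}(m+jd)*\cL'_j
\]
consists of $N$ placements. By Lemma \ref{lem:rec}, $z(\cF')$ is the right-hand side of \eqref{eq:final}. If $u\geq1$, then $\cF'$ contains all the $k$-placements in $[m]$, so $\cF'\prec\cF$, against the choice of $\cF$. Hence $u=0$. Then $\cF'$ is the segment of size $N$, and $z(\cF)\le z(\cF')=\zeta_{k,d}(N)$.
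\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $b_{d+1}=0$. The numbers $b_k$ are determined by
\begin{equation}\label{eq:euler}
f_{k-1}=b_k+b_{k+1}+\beta_{k-1},\qquad k=1,\dots,d.
\end{equation}

(a)$\Rightarrow$(b): A $d$-colorable graph has no clique on $d+1$ vertices.

(b)$\Rightarrow$(c): The ranks of the boundary maps of the complex satisfy \eqref{eq:euler}. Hence $b_k=\dim B(\cF)$, where $\cF$ is the family of its faces with $k$ elements. So $b_1=1$, and the inequalities follow from Proposition \ref{prop:cycles}.

(c)$\Rightarrow$(a): Since $\rho_{1,d}(f_0)=1$, we have $b_k\geq\rho_{k,d}(f_{k-1})\geq0$ for all $k\in[d]$. Put $z_0=1$ and $z_k=f_{k-1}-b_k$ for $k\in[d]$. By \eqref{eq:euler} and $b_1=1$, we have $z_k\geq b_{k+1}\geq0$ for $0\le k\le d$.

Let $\cG_0=\{\varnothing\}$. For $k\in[d]$, let $\cG_k$ consist of the first $b_k$ primary and the first $z_k$ secondary $k$-placements. There are enough of them: $\{1\}$ is primary, and all the other lists involved are infinite. We show that $\Gamma=\bigcup_k\cG_k$ is the required complex.

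By Lemma \ref{lem:basis}(2) and Corollary \ref{cor:rho}, the segment of size $f_{k-1}$ has $\rho_{k,d}(f_{k-1})\le b_k$ primary members, and hence at least $z_k$ secondary ones. So its primary members belong to $\cG_k$, and it contains the secondary members of $\cG_k$. Therefore
\begin{equation}\label{eq:closed}
\text{if $G\in\cG_k$ is secondary, then every $k$-placement smaller than $G$ lies in $\cG_k$.}
\end{equation}
This is trivially true for $k=0$ as well.

Let $F\in\cG_k$ with $k\geq1$. We have $q(F^-)\le\col(\min F)\le\min F$. Hence $F^-$ is secondary and $T=\mu(F^-)\le F$. If $F$ is primary, then $T=F$; otherwise $T\in\cG_k$ by \eqref{eq:closed}. In both cases $T$ is among the first $b_k$ primary $k$-placements. By Lemma \ref{lem:basis}(1), $F^-$ is among the first $b_k\le z_{k-1}$ secondary $(k-1)$-placements, so $F^-\in\cG_{k-1}$. The other $(k-1)$-subsets of $F$ are smaller than $F^-$, and they lie in $\cG_{k-1}$ by \eqref{eq:closed}.

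Thus $\Gamma$ is a simplicial complex. It is $d$-colorable and has $f$-vector $f$. By \eqref{eq:closed} and Lemma \ref{lem:basis}(2), $\dim B(\cG_k)=b_k$ and $z(\cG_k)=z_k$. Hence $\beta_{k-1}(\Gamma)=z_k-b_{k+1}=\beta_{k-1}$.
\end{proof}

\begin{Corollary}\label{cor:flag}
For every flag complex $\Delta$ there is a balanced complex $\Gamma$ with $f_i(\Gamma)=f_i(\Delta)$ and $\beta_i(\Gamma)=\beta_i(\Delta)$ for all $i$.
\end{Corollary}

\begin{proof}
We may assume that $\Delta$ has a vertex. Apply (b)$\Rightarrow$(a) with $d=\dim\Delta+1$.
\end{proof}

Moreover, for a given $f$-vector, one complex maximizes all the Betti numbers at once.

\begin{Corollary}\label{cor:revlex}
Let $\Delta$ be a complex with at least one vertex, whose graph has no clique on $d+1$ vertices. Then $\varnothing$ and the segments of $k$-placements of sizes $f_{k-1}(\Delta)$, $k\in[d]$, form a simplicial complex $\Gamma$, and $\beta_i(\Gamma)\geq\beta_i(\Delta)$ for all $i$.
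\end{Corollary}

\begin{proof}
Let $f$, $\beta$ and $b_k$ be the data of $\Delta$. Put $b'_k=\rho_{k,d}(f_{k-1})\le b_k$ and $b'_{d+1}=0$. By \eqref{eq:euler},
\[
\beta'_{k-1}:=f_{k-1}-b'_k-b'_{k+1}\geq\beta_{k-1}\geq0.
\]
The pair $(f,\beta')$ satisfies (c) with equalities. For this pair, the families $\cG_k$ constructed in the proof of Theorem \ref{thm:main} are the segments.
\end{proof}

\begin{Example}
Let $d=3$, $f=(5,6,1)$ and $\beta=(1,2,0)$. This is the pair of the complete graph on four vertices with one triangle filled in and an isolated vertex added. So it satisfies the conditions of \cite{BK}. Moreover $f$ is the $f$-vector of a balanced complex, and the top Betti number is zero, so \cite{FFK} and \cite{CN} do not exclude it either. However $6=\tb{4}{2}{3}+\tb{1}{1}{2}$ gives $\rho_{2,3}(6)=4$, while $b_2=3$. Hence no balanced complex and no flag complex has this pair.
\end{Example}

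\section{Lower bounds for flag complexes}\label{sec:flag}

We now turn to (P3). We show that a flag complex with $\beta_{k-1}=a$ has at least as many faces as the smallest balanced complex of dimension $k-1$ with top Betti number $a$.

\begin{Definition}
Let $k,a\geq1$, and consider the placements for $d=k$ colors. We denote by $\Gamma_k(a)$ the complex generated by the shortest segment of $k$-placements having $a$ secondary members.
\end{Definition}

By Lemma \ref{lem:basis}(2), $\beta_{k-1}(\Gamma_k(a))=a$. Also, $\Gamma_k(a)\subseteq\Gamma_k(a')$ for $a\le a'$.

\begin{Lemma}\label{lem:gamma}
If $a=\sum_{j=0}^s\tb{n_j}{k-j}{k-j}$ is the $(k,k)$-expansion of $a$, then
\[
f_{i-1}(\Gamma_k(a))=\sum_{j=0}^s\tb{n_j+k-j}{i-j}{k-j},
\]
where the terms with $j>i$ are zero.
\end{Lemma}

\begin{proof}
Let $n=n_0\geq k$ and $a'=a-\tb{n}{k}{k}$. Let $T$ be the complex of all placements in $[n+k]$, which is pure of dimension $k-1$. The secondary $k$-placements are the translates by $k$ of all the $k$-placements. Hence $T$ contains $\tb{n}{k}{k}$ of them, and its last facet $\{n+1,\dots,n+k\}$ is secondary. If $a'=0$, then $\Gamma_k(a)=T$ and we are done.

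If $a'>0$, then $k\geq2$. Since $a<\tb{n+1}{k}{k}$, the segment defining $\Gamma_k(a)$ ends with a placement having maximum $n+k+1$. By \eqref{eq:rec}, $\Gamma_k(a)$ is the union of $T$ and the cone with apex $n+k+1$ over a copy of $\Gamma_{k-1}(a')$ inside $T$. Therefore
\[
F_{\Gamma_k(a)}(t)=F_T(t)+t\,F_{\Gamma_{k-1}(a')}(t),
\]
and we conclude by induction on $k$.
\end{proof}

\begin{Theorem}\label{thm:lower}
Let $k\geq1$, and let $\Delta$ be a flag complex of any dimension with $\beta_{k-1}(\Delta)=a>0$. Then:
\begin{itemize}
\item[(a)] $F_\Delta(t)\geq F_{\Gamma_k(a)}(t)$. That is, with the notation of Lemma \ref{lem:gamma},
\[
f_{i-1}(\Delta)\geq\sum_{j=0}^s\tb{n_j+k-j}{i-j}{k-j}\qquad\text{for all } i\geq 0.
\]
\item[(b)] $F_\Delta(t)\geq\bigl(1+(1+a^{1/k})t\bigr)^k$.
\end{itemize}
\end{Theorem}

\begin{proof}
We use induction on $k$. For $k=1$, both statements say that $\Delta$ has at least $a+1$ vertices. Let $k\geq2$.

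For a vertex $v$, let $\alpha(v)$ be the largest value of $\beta_{k-2}$ on the induced subcomplexes of $\lk_\Delta v$. Choose $v_0$ such that $a_0=\alpha(v_0)$ is maximal, and let $v_1,\dots,v_p$ be the other vertices not adjacent to $v_0$. Let $\Delta_i$ be the subcomplex induced on $v_0,\dots,v_i$ and the neighbors of $v_0$, and let $L_i=\lk_{\Delta_i}v_i$. Then $\Delta_p=\Delta$ and $L_0=\lk_\Delta v_0$. Since $\Delta$ is flag, $\Delta_0$ is the cone over $L_0$. Hence
\begin{equation}\label{eq:frec}
F_\Delta(t)=(1+t)F_{L_0}(t)+t\sum_{i=1}^pF_{L_i}(t).
\end{equation}
For $i\geq1$ put $a_i=\beta_{k-2}(L_i)$. As $L_i$ is an induced subcomplex of $\lk_\Delta v_i$, we have $a_i\le\alpha(v_i)\le a_0$. The complex $\Delta_0$ is acyclic, and the Mayer--Vietoris sequences
\[
\widetilde H_{k-1}(\Delta_{i-1})\longrightarrow\widetilde H_{k-1}(\Delta_i)\longrightarrow\widetilde H_{k-2}(L_i)
\]
give $a\le a_1+\dots+a_p$. In particular $a_0>0$.

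We apply the inductive hypothesis to each $L_i$ with $i\geq1$ and $a_i>0$, and to an induced subcomplex of $L_0$ with $\beta_{k-2}=a_0$. For every $i\geq0$ with $a_i>0$ we obtain
\begin{equation}\label{eq:ind}
F_{L_i}(t)\geq F_{\Gamma_{k-1}(a_i)}(t),\qquad F_{L_i}(t)\geq\bigl(1+(1+a_i^{1/(k-1)})t\bigr)^{k-1}.
\end{equation}

(a) For each $i\geq0$ with $a_i>0$, take the cone with a new apex $w_i$ over the subcomplex $\Gamma_{k-1}(a_i)$ of $\Gamma_{k-1}(a_0)$. Let $\Gamma$ be the union of these cones. It is $k$-colorable, since all the $w_i$ can receive the same new color. By \eqref{eq:frec} and \eqref{eq:ind},
\[
F_\Gamma(t)=(1+t)F_{\Gamma_{k-1}(a_0)}(t)+t\sum_{i\geq1,\ a_i>0}F_{\Gamma_{k-1}(a_i)}(t)\le F_\Delta(t).
\]
Lemma \ref{lem:cones}, with $\cG=\varnothing$, gives $\beta_{k-1}(\Gamma)=\sum_{i\geq0}a_i-a_0\geq a$. By Corollary \ref{cor:revlex} with $d=k$, the segments having the face numbers of $\Gamma$ form a complex with $\beta_{k-1}\geq a$. This complex has at least $a$ secondary $k$-placements, so it contains $\Gamma_k(a)$. Thus $F_{\Gamma_k(a)}(t)\le F_\Gamma(t)\le F_\Delta(t)$.

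(b) Let $x=a_0^{1/(k-1)}$ and $P(t)=(1+(1+x)t)^{k-1}$. For $0<\lambda\le1$ and $0\le j\le k-1$ we have $(1+\lambda x)^j\geq\lambda^{k-1}(1+x)^j$. Taking $\lambda^{k-1}=a_i/a_0$ in \eqref{eq:ind}, we get
\[
F_{L_i}(t)\geq\frac{a_i}{a_0}P(t),
\]
which also holds when $a_i=0$. Let $y=(a_1+\dots+a_p)/a_0$, so that $x^{k-1}y\geq a$. By \eqref{eq:frec},
\[
F_\Delta(t)\geq\bigl(1+(1+x)t\bigr)^{k-1}\bigl(1+(1+y)t\bigr).
\]
Let $g=\bigl((1+x)^{k-1}(1+y)\bigr)^{1/k}$. By the inequality of arithmetic and geometric means, the coefficient of $t^i$ on the right is at least $\binom ki g^i$. By the superadditivity of the geometric mean, $g\geq1+(x^{k-1}y)^{1/k}\geq1+a^{1/k}$.
\end{proof}

\begin{Remark}
For $\dim\Delta=k-1$, the bounds (a) and (b) are those of \cite[Theorems 1.3 and 1.5]{CN}. If $a=\tb{n}{k}{k}$, then $\Gamma_k(a)$ is the clique complex of the $k$-partite Tur\'an graph on $n+k$ vertices, so (a) is attained by a flag complex. The same complex attains (b) when $k$ divides $n$. We do not claim that (a) is attained by a flag complex for every $a$.
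\end{Remark}

\begin{Example}
Let $k=3$ and $a=9=\tb{6}{3}{3}+\tb{2}{2}{2}$. Every flag complex with $\beta_2\geq9$ satisfies
\[
(f_0,f_1,f_2)\geq(9,27,27)+(1,4,4)=(10,31,31).
\]
Equality holds for the clique complex of the graph obtained from $K_{3,3,3}$ by joining a new vertex to an induced $4$-cycle. Flagness cannot be dropped: the $2$-skeleton of the simplex on six vertices has $\beta_2=10$ and $f=(6,15,20)$.
\end{Example}

The complex constructed in the proof of Theorem \ref{thm:main} has the same Betti numbers over every field, so it does not record torsion. This suggests a strengthening of Corollary \ref{cor:flag}.

\begin{Question}
Does every flag complex have the same $f$-vector and the same integral homology as some balanced complex?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Ad} M. Adamaszek, \emph{Extremal problems related to Betti numbers of flag complexes}, Discrete Appl. Math. 173 (2014), 8--15.

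\bibitem{BN} E. Babson, I. Novik, \emph{Face numbers and nongeneric initial ideals}, Electron. J. Combin. 11(2) (2004/06).

\bibitem{BB} L. Beers, M. B. Botnan, \emph{Extremal Betti numbers and persistence in flag complexes}, 41st International Symposium on Computational Geometry, 2025.

\bibitem{BK} A. Bj\"orner, G. Kalai, \emph{An extended Euler--Poincar\'e theorem}, Acta Math. 161 (1988), 279--303.

\bibitem{CN} K. F. E. Chong, E. Nevo, \emph{Flag complexes and homology}, J. Combin. Theory Ser. A 182 (2021); arXiv:1908.08308.

\bibitem{CL} G. F. Clements, B. Lindstr\"om, \emph{A generalization of a combinatorial theorem of Macaulay}, J. Combin. Theory 7 (1969), 230--238.

\bibitem{CV} A. Constantinescu, M. Varbaro, \emph{On the $h$-vectors of Cohen--Macaulay flag complexes}, Math. Scand. 112 (2013), 86--111.

\bibitem{En} K. Engel, \emph{Sperner Theory}, Cambridge University Press, 1997.

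\bibitem{FFK} P. Frankl, Z. F\"uredi, G. Kalai, \emph{Shadows of colored complexes}, Math. Scand. 63 (1988), 169--178.

\bibitem{Fr} A. Frohmader, \emph{Face vectors of flag complexes}, Israel J. Math. 164 (2008), 153--164.

\bibitem{Me} R. Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A 102 (2003), 321--330.

\bibitem{Mu} S. Murai, \emph{Betti numbers of strongly color-stable ideals and squarefree strongly color-stable ideals}, J. Algebraic Combin. 27 (2008), 383--398.

\bibitem{RR} G. Rinaldo, F. Romeo, \emph{Hilbert series of simple thin polyominoes}, J. Algebraic Combin. 54 (2021), 607--624.

\end{thebibliography}

\end{document}
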